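\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\erfc}{\operatorname{erfc}}
\begin{document}

\title{A tunnelling particle in two spacelike-separated Larmor fields of
arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinberg {\it et al.} conjectured in 1998 that a superluminally tunnelling
particle responds to two weak magnetic fields applied in spacelike-separated
regions on either side of the barrier. We prove this from the time-dependent
one-dimensional Dirac equation, for fields of any strength, any mass and any
energy in the forbidden band. For suitable packets and thick barriers, spin
rotations $U_1$ and $U_2$ act on the energy-filtered transmitted particles as
$U_1+U_2-1$, to any desired accuracy. In the thick-barrier limit, plain
Gaussian packets suffice if the B\"uttiker--Landauer time is shorter than the
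light-crossing time, and fail if it is longer. We give an inequality obeyed by
corpuscular models with arbitrary losses, and show that tunnelling particles
violate it up to its algebraic maximum. Finally, if $\epsilon$ is the
probability of missing the first field, the effect can be registered with
probability at most $\epsilon/4$. A static band-gap barrier attains this
constant as $\epsilon\to0$.
\end{abstract}
\maketitle

\section{Introduction: Superluminal tunnelling and locality}

Can one tunnelling particle respond in full to two fields which no light
signal connects? The question arises because the group delay of an opaque
barrier does not grow with its thickness \cite{Hartman,SKC}, so that the bulk
of the transmitted packet may lie outside the light cone of the bulk of the
incident one. Building on weak measurements of tunnelling times
\cite{Steinberg95,Tree}, Steinberg, Myrskog, Moon, Kim, Fox and Kim
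\cite{Source} proposed applying one Larmor field \cite{Buttiker} to each
packet and then filtering the transmitted particles in energy. They expected
either field alone to turn the spin, and two opposite fields to cancel. Their
evidence was a first-order calculation with the time-independent
Schr\"odinger equation. They left open a time-dependent calculation, and the
construction of inequalities for ``corpuscular'' models, in which a particle
feels one field at most.

Much has since been learned on neighbouring questions. A Larmor clock has been
read for tunnelling atoms \cite{Ramos}. Relativistic packets have been studied
in detail \cite{Dumont,Alkhateeb}, and Gavassino and Disconzi \cite{GD} proved
that the probability of an early transmitted packet cannot exceed that of the
incident tail in its causal past. In the three-box problem of Aharonov and
Vaidman \cite{AV}, a post-selected particle has weak probability one to be in
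each of two boxes. This was realised in a three-arm interferometer by Resch,
Lundeen and Steinberg \cite{Resch}, who noted that a single probe of either
box need not be weak, and that the joint weak probability vanishes (see also
\cite{Speakable}, which discusses both this problem and tunnelling). Fukuda
{\it et al.} \cite{Fukuda} observed the cancellation of small opposite
rotations in a two-arm interferometer, where the weak probability is one half
in each arm. The correlations available to a classical particle which visits
one of several parties have been characterised, and interferometers are known
to exceed them \cite{Massar,DSD,ZCC,MHD}.

In those interferometers the path amplitudes are adjusted by hand. In
tunnelling they are fixed by the barrier, the signal is exponentially small,
and a pulsed field can itself lift particles over the top. To our knowledge it
has not been shown that the experiment of \cite{Source} works, nor at what
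rate it can work. We settle both points below, within one-particle wave
mechanics with prescribed fields.

\section{Motivation: Two clocks and three boxes}

We set $\hbar=c=1$ and use a wave equation which has both a forbidden band and
a light cone:
\begin{equation}
H=H_0+\sum_{j=1,2}\theta_j\,\beta(t-t_j)\,\chi_j(x)\,J_z ,\qquad
H_0=-i\rho_3\partial_x+m(x)\rho_1+V(x).
\end{equation}
The Pauli matrices $\rho_i$ act on the two Dirac components, and $J_z$ acts on
a separate internal spin. The pair $(m,V)$ equals $(m_1,V_1)$ for $0<x<d$ and
$(m_0,0)$ elsewhere, with $m_0\ge0$. The case $m_1=m_0$ is an ordinary
potential barrier, and the case $m_0=0$ is the coupled-mode equation of a
photonic band gap. The carrier energy $E_0$ propagates outside the barrier and
is forbidden inside: $E_0>m_0$ and $|E_0-V_1|<m_1$. We write $v_g$ for its
group velocity outside.

The fields are pulsed at times $t_j=s_jd$ over intervals $X_j$, where
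\begin{equation}
s_1<0<s_2,\qquad s_2-s_1<1,\qquad X_1=[-Lv_gd,0],\qquad X_2=[d,d+Lv_gd].
\label{geom}
\end{equation}
The pulse shape $\beta\ge0$ is bounded, has unit integral and vanishes outside
$[-\ell,\ell]$. The profile $\chi_j$ takes values in $[0,1]$, equals one on
$X_j$, and vanishes farther than $\ell$ from it. Both may be smooth. We keep
$\ell$ fixed, so for large $d$ the two field regions are entirely spacelike
separated. A particle exposed to the whole of pulse $j$ is rotated by
$U_j=e^{-i\theta_jJ_z}$. Since $J_z$ is conserved, we may treat one eigenvalue
at a time and write $U_j=e^{-i\alpha_j}$ with $\alpha_j$ real.

Let $S_j$ be the interaction-picture evolution due to field $j$ alone. The
Dirac current is bounded by the density, so supports spread no faster than
light \cite{GD}. Every term in the Dyson expansion of $(S_2-1)(S_1-1)$ contains
a factor $\chi_2e^{-iH_0(t-t')}\chi_1$, with $t$ and $t'$ in the respective
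pulses, and this factor is zero. With both fields on, the evolution is
therefore exactly
\begin{equation}
S=S_2S_1=S_1+S_2-1. \label{add}
\end{equation}
For the same reason the projectors $P_j=e^{iH_0t_j}\one_{X_j}e^{-iH_0t_j}$ are
orthogonal. Together with $P_0=1-P_1-P_2$ they define three boxes.

Let $\Psi_T$ be the part of a state $\Psi$ which is eventually transmitted
when the fields are off. Let $\Pi$ project onto transmission with energy in a
filter band $E_0+I/d$, where $I$ is a bounded interval. Our main result is the
following.

{\it Fix $m_0,m_1,V_1,E_0,s_1,s_2,\ell$ as above, and let $\delta>0$. There are
$L$ and $I$, and for every sufficiently large $d$ a packet $\Psi$, incident
from the left and containing only forbidden energies, such that}
\begin{equation}
\|P_1\Psi\|^2\ge(1-\delta)\|\Psi\|^2,\qquad
\|P_2\Psi\|^2\ge(1-\delta)\|\Psi_T\|^2,\qquad
\|\Pi\Psi\|^2\ge(1-\delta)\|\Psi_T\|^2, \label{main1}
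\end{equation}
{\it and such that, for all real $\alpha_1$ and $\alpha_2$,}
\begin{equation}
\big\|\Pi S\Psi-(U_1+U_2-1)\Pi\Psi\big\|
\le\delta\,\min\{1,|\alpha_1|+|\alpha_2|\}\,\|\Pi\Psi\|. \label{main2}
\end{equation}

The first two conditions in (\ref{main1}) are those envisaged in
\cite{Source}: nearly all incident particles occupy the first region, and
nearly all transmitted particles occupy the second. The third says that the
filter passes nearly all of the undisturbed transmitted packet. Equation
(\ref{main2}) says that either field alone produces its {\it whole} rotation,
and gives the joint effect to all orders. The error is relative to the
tunnelling amplitude, however small that may be. Adding the $J_z$ components
in quadrature gives a relative error at most $\delta$ for any spin state.

\section{The time-dependent calculation}

We first reduce (\ref{main1}) and (\ref{main2}) to four conditions on the
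envelope of the packet, and then construct an envelope which meets them.

At energy $E$ the wave equation is $\psi'=A\psi$, with
$A=i\rho_3(E-V-m\rho_1)$. Outside the barrier its solutions are
$e_\pm e^{\pm ikx}$, with $k=(E^2-m_0^2)^{1/2}$. We normalise the spinors to
unit flux, so that $e_\pm^\dagger\rho_3e_\pm=\pm1$,
$e_+^\dagger\rho_3e_-=0$ and $e_\pm^\dagger e_\pm=E/k$. The stationary state
$\psi_E$ incident from the left, and the state $f_E$ whose only outgoing wave
is on the right, are
\begin{equation}
\begin{array}{c|cc}
 & x<0 & x>d\\ \hline
\psi_E & e_+e^{ikx}+r\,e_-e^{-ikx} & \tau\, e_+e^{ik(x-d)}\\
f_E & \tau^*e_+e^{ikx} & e_+e^{ik(x-d)}+\tilde r\,e_-e^{-ik(x-d)}
\end{array} \label{states}
\end{equation}
with $|r|,|\tilde r|\le1$. The coefficient $\tau^*$ follows from the constancy
of $f_E^\dagger\rho_3\psi_E$. Inside the barrier $A^2=\kappa^2$, where
$\kappa=[m_1^2-(E-V_1)^2]^{1/2}$. Multiplying $\psi_E(0)=\tau e^{-Ad}e_+$ by
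$e_+^\dagger\rho_3$ gives
\begin{equation}
1/\tau=\cosh\kappa d-i\gamma\sinh\kappa d,\qquad
\gamma=e_+^\dagger(E-V_1-m_1\rho_1)e_+/\kappa .
\end{equation}
Here $\gamma$ is real, smooth in $E$ and independent of $d$. With
$\tau_0=\tau(E_0)$ it follows that, as $d\to\infty$,
\begin{equation}
\tau(E_0+y/d)/\tau_0\to e^{by},\qquad b=(E_0-V_1)/\kappa(E_0), \label{shift}
\end{equation}
uniformly for bounded $y$. The quantity $|b|d$ is the B\"uttiker--Landauer
time \cite{BL}. Equation (\ref{shift}) is the familiar description of a
barrier as a complex shift of the envelope \cite{Sokolovski}.

We use the convention $u(s)=(2\pi)^{-1/2}\int\hat u(y)e^{-iys}dy$ and write
$\|\cdot\|_I$ for the $L^2$ norm over $I$. Given a smooth $\hat u$ of compact
support, independent of $d$, take
\begin{equation}
\Psi(x,t)=(2\pi d)^{-1/2}\int dy\,\hat u(y)\,\psi_E(x)e^{-iEt},\qquad
E=E_0+y/d,
\end{equation}
and put $\hat v=e^{by}\hat u$. Thus $u$ and $v$ are the incident and
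transmitted envelopes, with time in units of $d$. For large $d$ all the
energies present are forbidden. We have $\|\Psi\|=\|u\|$ and
$\|\Psi_T\|/|\tau_0|\to\|v\|$. The transmitted amplitude of a state $\Phi$ is
${\cal A}[\Phi](y)=(2\pi d)^{-1/2}\langle f_E|\Phi\rangle$, so that
$\|\Pi\Phi\|=\|{\cal A}[\Phi]\|_I$ and ${\cal A}[\Psi]=\tau\hat u$.

Let primes denote quantities at $E'=E_0+y'/d$. From (\ref{states}),
\begin{equation}
{\cal A}[P_1\Psi]=\frac{\tau(E)}{2\pi d}\int dy'\,\hat u(y')e^{i(y-y')s_1}
\int_{X_1}dx\,\Big[e_+^\dagger e_+'\,e^{i(k'-k)x}
+r'e_+^\dagger e_-'\,e^{-i(k+k')x}\Big].
\end{equation}
The exponentially small factor $\tau(E)$ multiplies the whole expression,
which is what allows us to control relative errors. The second term in the
bracket has a bounded integral over $x$, and contributes $O(|\tau_0|/d)$. In
the first, put $x=-v_gd\,(s-s_1)$ and use $k'-k=(y'-y)/(v_gd)+O(d^{-2})$ and
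$e_+^\dagger e_+'=1/v_g+O(1/d)$. On $X_2$ the calculation is the same, with
$x=d+v_gd\,(s_2-s)$, with $\tau(E')$ in place of $\tau(E)$, and with the
oscillating term supplied by $\tilde r$. Uniformly for $y\in I$, we obtain
\begin{equation}
{\cal A}[P_1\Psi]/\tau_0\to e^{by}\,\widehat{\one_{W_1}u},\qquad
{\cal A}[P_2\Psi]/\tau_0\to\widehat{\one_{W_2}v}, \label{lim1}
\end{equation}
where $W_1=[s_1,s_1+L]$ and $W_2=[s_2-L,s_2]$. The same substitutions give
\begin{equation}
\|P_1\Psi\|^2\ge\|\one_{W_1}u\|^2-o(1),\qquad
\|P_2\Psi\|^2/|\tau_0|^2\to\|\one_{W_2}v\|^2. \label{lim2}
\end{equation}
In the first of these, the reflected wave adds a nonnegative term and an
oscillating cross term of order $1/d$.

Next we account for the duration and the edges of the pulses. Let
$K_j=e^{-iH_0t_j}S_je^{iH_0t_j}$, and let $C_j$ be the set of points within
$2\ell$ of an endpoint of $X_j$. A wave supported in $X_j\setminus C_j$ at time
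$t_j$ stays inside $X_j$ throughout the pulse, so $K_j$ multiplies it by $U_j$.
A wave supported outside $X_j\cup C_j$ never meets the field and is unchanged.
Being unitary, $K_j$ must also preserve the waves supported in $C_j$. Hence
\begin{equation}
K_j=1+(U_j-1)\one_{X_j}+\one_{C_j}B_j\one_{C_j},\qquad
\|B_j\|\le2\min\{1,|\alpha_j|\},
\end{equation}
where we have used $\|K_j-1\|\le|\alpha_j|$. On $C_1$ we have
$\Psi=O(d^{-1/2})$ and $f_E=O(|\tau_0|)$. On $C_2$ we have
$\Psi=O(|\tau_0|d^{-1/2})$ and $f_E=O(1)$. These bounds follow from
(\ref{states}), since continuing a solution a fixed distance into the barrier
costs only a constant factor. So $B_j$ contributes $O(|\tau_0|\,\|B_j\|/d)$ to
the transmitted amplitude. Define
\begin{equation}
\delta_j=\|\Pi(1-P_j)\Psi\|/\|\Pi\Psi\|. \label{deltaj}
\end{equation}
Provided $\|\hat v\|_I\ne0$, equation (\ref{add}) now gives, uniformly in the
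field strengths,
\begin{equation}
\big\|\Pi S\Psi-(U_1+U_2-1)\Pi\Psi\big\|\le
2\sum_j\min\{1,|\alpha_j|\}\,[\delta_j+O(1/d)]\,\|\Pi\Psi\|. \label{err}
\end{equation}

Let the subscript $<$ denote truncation to $s<s_1$, and $>$ truncation to
$s>s_2$. By (\ref{lim1}), (\ref{lim2}) and (\ref{err}), the main result
follows on taking $L$ large and then $d$ large, provided that the four numbers
\begin{equation}
\frac{\|u_<\|}{\|u\|},\qquad\frac{\|v_>\|}{\|v\|},\qquad
\frac{\|\hat v\|_{\mathbb R\setminus I}}{\|v\|},\qquad
\frac{\|e^{by}\widehat{u_<}\|_I}{\|v\|} \label{four}
\end{equation}
can be made arbitrarily small together. Given a small $\eta>0$, choose a
normalised pulse $h$ whose spectrum is smooth and supported in a bounded
interval $I$, and whose part outside $[s_1,s_2]$ has norm below $\eta$. Any
pulse with a smooth, compactly supported spectrum will do once it is
compressed enough. At the centre of the forbidden band $b=0$, and the choice
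$u=v=h$ completes the proof.

For $b\ne0$, start from $\hat u_0=e^{-by}\hat h$, which is transmitted as $h$.
The last number in (\ref{four}) need not be small, because truncation
redistributes the spectrum. We cancel this error with a correction which is
itself barely transmitted. Let $D$ be the set of functions $w$ with smooth,
compactly supported spectrum and $\|e^{by}\hat w\|<\eta$. Let $\Lambda w$ be
the restriction of $\widehat{w_<}$ to $I$. We claim that $\Lambda D$ is dense
in $L^2(I)$.

Suppose it is not. The set is convex and invariant under multiplication by
phases. The Hahn--Banach theorem therefore supplies a nonzero $z$, with
spectrum in $I$, for which
$\langle\hat z|\Lambda w\rangle=\langle z_<|w\rangle$ is bounded on $D$. This
means that $G=e^{-by}\widehat{z_<}$ is square integrable. On the half-line
$by<0$ we have $\ln|\widehat{z_<}|\le-|by|+|G|^2$, and hence
\begin{equation}
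\int\frac{\big|\ln|\widehat{z_<}(y)|\big|}{1+y^2}\,dy=\infty .
\end{equation}
By the theorem of Paley and Wiener \cite{PW}, this integral is finite for the
Fourier transform of every nonzero square-integrable function which vanishes
on a half-line. So $z_<=0$. But $z$ is band-limited and therefore entire, so
$z=0$. This contradiction proves the claim.

With $M=\sup_Ie^{by}$, we may thus choose $w\in D$ such that
$\|\Lambda(u_0+w)\|_I<\eta/M$. Put
\begin{equation}
u=u_0+w+Nh(s)e^{iYs},\qquad N=1+\|u_0+w\|/\eta , \label{packet}
\end{equation}
where $Y$ has the sign of $b$. The last term contributes at most $NMe^{-bY}$
to the norm of $v$. Its image under $\Lambda$ is $N\widehat{h_<}(y+Y)$, which
tends to zero in $L^2(I)$ as $|Y|\to\infty$. For a large fixed $|Y|$, then,
\begin{equation}
\|u/N-he^{iYs}\|<\eta,\qquad\|v-h\|<2\eta,\qquad
\|e^{by}\widehat{u_<}\|_I<2\eta .
\end{equation}
Each number in (\ref{four}) is below $3\eta/(1-2\eta)$. This completes the
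proof of (\ref{main1}) and (\ref{main2}).

The incident and transmitted pulses both have nearly the shape $|h|$. For
$b\neq0$, however, the transmitted particles come from a spectral wing of the
incident packet, and that wing has been carefully tuned. It is natural to ask
when a plain Gaussian would do. Take $v(s)=e^{-n^2s^2/2}$, so that
$u(s)=v(s-ib)$. We cut off the spectrum smoothly, let $d\to\infty$, and then
remove the cutoff and let $L\to\infty$. In this limit the errors are again
governed by (\ref{four}). Both intensities are proportional to $e^{-n^2s^2}$
and $|s_j|<1$, so the first two numbers can tend to zero only if $n\to\infty$.
For the last, completing the square gives
\begin{equation}
e^{by}\widehat{u_<}(y)=\tfrac12\hat v(y)\erfc Z,\qquad
Z=\frac n{\sqrt2}\Big[\,|s_1|+i\Big(b+\frac y{n^2}\Big)\Big].
\end{equation}
In the right half-plane $\erfc Z\sim e^{-Z^2}/(\sqrt\pi Z)$ uniformly as
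$|Z|\to\infty$. The range $|y|\le Cn$ carries nearly all of $\hat v$ when $C$
is large, and on this range
\begin{equation}
|\erfc Z|=\exp\big[\tfrac12n^2(b^2-s_1^2)+O(n)\big].
\end{equation}
If $|b|<1$, we may choose $|b|<|s_1|<1$, a small $s_2$, and $I=[-Cn,Cn]$, and
all four numbers become as small as we please. If $|b|>1$, the last number
diverges with $n$, uniformly over the timings (\ref{geom}) and over all filters
which pass at least half of the transmitted packet.

In this limit, therefore, {\it Gaussian packets succeed when the
B\"uttiker--Landauer time is shorter than $d/c$, and fail when it is longer.}
The condition for success is $|E_0-V_1|<m_1/\sqrt2$. A superluminal group delay
alone is not enough. For rubidium with a decay length of one micron,
$|b|\approx mc/\hbar\kappa\approx4\times10^{11}$. The packets (\ref{packet})
cover that case in principle, but we make no claim that they could be prepared.

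\section{The test of corpuscular models}

Take a spin $1/2$ polarised along $x$. Let each field be switched on or off
freely, with $\theta_1=\theta$ and $\theta_2=-\theta$ when on, and
$0<\theta\le\pi$. Each run has one of three outcomes $o$: the particle is
detected behind the filter with its spin flipped, it is detected there
unflipped, or it is lost.

We call a model corpuscular if its hidden variables are independent of the
switches, and if each particle follows its field-free history until it enters
one of the two regions, after which the other field has no influence on it.
The field it meets may do anything to it, including changing its chance of
detection. For fixed hidden variables the outcome then depends on one switch
at most. Averaging gives
\begin{equation}
\Pr(o|00)+\Pr(o|11)=\Pr(o|10)+\Pr(o|01), \label{coh}
\end{equation}
which is the known absence of second-order interference \cite{DSD,ZCC}.

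A tunnelling experiment is better described by the fractions $q_{00}$,
$q_{10}$, $q_{01}$ and $q_{11}$ of {\it detected} particles which are flipped.
Pool the runs $00$ and $11$, in equal numbers. The flipped fraction in this
pool lies between $q_{00}$ and $q_{11}$. By (\ref{coh}) it equals the flipped
fraction in the pool of $10$ and $01$, which lies between $q_{10}$ and
$q_{01}$. The two ranges must therefore meet, and in particular
\begin{equation}
\Delta\equiv\min(q_{10},q_{01})-\max(q_{00},q_{11})\le0 . \label{ineq}
\end{equation}
No fair-sampling assumption has been made.

Apart from boundary cases, the meeting of the ranges is the only restriction
on the four fractions. If the ranges share an interior point, we can choose
positive detection probabilities, summing to $1/2$ in each pool, for which
(\ref{coh}) holds. For each detected outcome the $2\times2$ table of
probabilities is then a sum of two nonnegative terms, each depending on one
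switch. A model which sends half of the particles to each field, with outcome
probabilities twice these terms, reproduces the table.

According to (\ref{main2}), the four settings act on the spin as
\begin{equation}
1,\qquad e^{-i\theta\sigma_z/2},\qquad e^{i\theta\sigma_z/2},\qquad
2\cos(\theta/2)-1 . \label{spin}
\end{equation}
The last operator is a number. As $\delta\to0$, the cancellation conjectured
in \cite{Source} thus holds to all orders in $\theta$, while the counting rate
is multiplied by $[2\cos(\theta/2)-1]^2$. At $\theta=2\pi/3$ the two fields
together extinguish the filtered signal, although neither alone changes its
size. At every other angle $\Delta\to\sin^2(\theta/2)>0$.

At $\theta=\pi$ the operators (\ref{spin}) are $1$, $-i\sigma_z$, $i\sigma_z$
and $-1$, all of them unitary. For $\delta<1$, each actual output then makes an
angle of at most $\arcsin\delta$ with the ideal one. It follows that
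$q_{00}=0$, $q_{11}\le\delta^2$ and $q_{10},q_{01}\ge1-\delta^2$, and so
\begin{equation}
\Delta\ge1-2\delta^2 .
\end{equation}
This approaches the algebraic maximum of one. The spin of the detected
particle records the parity of two spacelike-separated choices.

It would nevertheless be wrong to picture the particle as passing through one
field and then the other, which would give $U_2U_1$. For a nonzero integer
spin, opposite fields give $2\cos(\theta J_z)-1$, which departs from a multiple
of the identity at order $\theta^2$.

The difference also decides a related conjecture \cite{Tree}, that two separate
pointers might both shift without any growth in the variance of their
difference. Since (\ref{main2}) is uniform in the $\alpha_j$, we may take them
to be $a$ times the momenta of two pointers, with positions $\xi_1$ and
$\xi_2$. Let each pointer start in the state $e^{-\xi^2/4\sigma^2}$, and put
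$\omega=e^{-a^2/8\sigma^2}$. The distribution produced by $U_1+U_2-1$ is a
combination of Gaussians of variance $\sigma^2$ in each coordinate. Its weights
are $1$ at $(a,0)$, $(0,a)$ and $(0,0)$, then $2\omega^2$ at $(a/2,a/2)$, and
$-2\omega$ at $(a/2,0)$ and $(0,a/2)$. For this limiting distribution,
\begin{equation}
\langle\xi_j\rangle=\frac{a(1-\omega+\omega^2)}{1+2(1-\omega)^2},\qquad
{\rm Var}(\xi_1-\xi_2)=2\sigma^2+\frac{a^2(2-\omega)}{1+2(1-\omega)^2}.
\end{equation}
For $a\ll\sigma$ both pointers shift by the full amount $a$, but the variance
grows by $a^2$, just as if one pointer had moved at random. That conjecture
therefore fails here, as the vanishing joint weak probability in the three-box
problem \cite{Resch,Speakable} would suggest.

\section{The optimal counting rate}

How often can such events be registered? Normalise $\Psi$ and put
$p_j=\|P_j\Psi\|^2$. Let $R=\|\Pi\Psi\|^2>0$ be the detection probability with
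the fields off, and let $\epsilon=1-p_1$ be the probability of missing the first
region. For sudden, sharply bounded pulses $S_j=1+(U_j-1)P_j$, so that
$\|\Pi S_j\Psi-U_j\Pi\Psi\|=|U_j-1|\,\delta_j\sqrt R$. Each field thus
produces its whole rotation precisely when the numbers (\ref{deltaj}) are small.

{\it For any barrier, packet and filter with $\delta_1,\delta_2\le\delta<1/2$,}
\begin{equation}
(1-2\delta)^2R\le\Big(\frac1{p_0}+\frac1{p_1}+\frac1{p_2}\Big)^{-1}
\le\lambda(1-\lambda)\,\epsilon\le\frac\epsilon4,\qquad
\lambda=\frac{p_2}\epsilon . \label{rate}
\end{equation}
{\it Conversely, for every $\lambda\in(0,1)$ there is a sequence of packets and
static barriers with $m_0=0$, with a filter passing just the forbidden band,
along which $\delta_1$, $\delta_2$ and $\epsilon$ tend to zero and}
\begin{equation}
p_2/\|\Psi_T\|^2\to1,\qquad p_2/\epsilon\to\lambda,\qquad
R/\epsilon\to\lambda(1-\lambda). \label{sharp}
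\end{equation}
In this notation the causal bound of \cite{GD} reads $p_2\le\epsilon$.
Requiring the full response to both fields costs a further factor of four, and
no more. At the optimum the filter passes half of the transmitted particles.

The upper bound needs only the orthogonality of the boxes. Since
$1+P_0=(1-P_1)+(1-P_2)$, each of the vectors $\Pi P_1\Psi$, $\Pi P_2\Psi$ and
$-\Pi P_0\Psi$ lies within $2\delta\sqrt R$ of $\Pi\Psi$. In particular no
$p_j$ vanishes. Put $\Sigma=\sum_j1/p_j$ and
$\Xi=(P_1/p_1+P_2/p_2-P_0/p_0)\Psi$. Then $\|\Xi\|^2=\Sigma$, while
$\|\Pi\Xi\|\ge(1-2\delta)\Sigma\sqrt R$. This gives the first inequality in
(\ref{rate}). The second follows on dropping $1/p_1$ and using
$p_0+p_2=\epsilon$.

For the converse, take $V=0$ and let $m(x)$ be a trapezoid of unit height on
$[0,d]$, with linear ramps of length $\sqrt d$. Energy is now the detuning from
the centre of the gap, and the filter passes $|E|<1$. We take $t_1=0$, $t_2=d$,
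$X_1=(-\infty,0)$ and $X_2=(d,\infty)$. For each fixed packet these half-lines
can afterwards be shrunk to bounded, strictly spacelike intervals, with an
arbitrarily small change in every norm below.

Outside the barrier, the incident and transmitted waves are functions $u(s)$
and $v(s)$ of $s=t-x$. They are related by $v=Fu$, where $F$ multiplies the
spectrum by $\tau(E)e^{-iEd}$ and $\|F\|\le1$. The subscripts $<$ and $>$ now
mean truncation to $s<0$ and $s>0$. The state $P_1\Psi$ consists of $u_>$
together with a reflected wave which never returns, and $P_2\Psi$ consists of
$v_<$. Before normalisation, therefore,
\begin{equation}
\|\Pi(1-P_1)\Psi\|=\|\Pi Fu_<\|,\qquad
\|\Pi(1-P_2)\Psi\|=\|\Pi v_>\|,\qquad
\|Fu_<\|\le\|(1-P_1)\Psi\|\le\|u_<\| . \label{dict}
\end{equation}
We need three properties of $F$.

First, {\it $F^{-1}$ is bounded and preserves functions supported in $s>0$.}
Write the stationary solution as $(\phi_+,\phi_-)e^{iEx}$, with
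$(\phi_+,\phi_-)=(1,0)$ for $x>d$. The wave equation becomes
\begin{equation}
\phi_+(x)=1+i\int_x^dm\,\phi_-\,dx',\qquad
\phi_-(x)=-i\int_x^de^{2iE(x'-x)}m\,\phi_+\,dx',
\end{equation}
and the multiplier of $F^{-1}$ is $\phi_+(0)$. Iteration expresses it as a
superposition of factors $e^{iET}$ with $T\ge0$, of total weight
$\cosh\int m\,dx$. Each such factor is a delay.

Second, {\it if $\hat g$ is smooth with compact support in $E>1$, then
$\|F^{-1}g\|\to\|g\|$ and $\|(F^{-1}g)_>\|\to0$ as $d\to\infty$.} To see this,
put $k(x)=(E^2-m^2)^{1/2}$, $\vartheta(x)=\int_0^xk\,dx'$, $\tanh\zeta=m/E$ and
$\psi=e^{\zeta\rho_1/2}e^{i\vartheta\rho_3}\varphi$. The wave equation becomes
\begin{equation}
\varphi'=-\tfrac12\zeta'\rho_1e^{2i\vartheta\rho_3}\varphi .
\end{equation}
Since $\int|\zeta'|dx$ is bounded, so is $\varphi$. On the ramps
$\zeta'=O(d^{-1/2})$ and $(\zeta'/k)'=O(1/d)$, and elsewhere $\zeta'=0$. One
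integration by parts on each ramp gives $\varphi(d)-\varphi(0)=O(d^{-1/2})$. On
the support of $\hat g$ the multiplier of $F^{-1}$ is thus
$e^{-i\Theta(E)}+O(d^{-1/2})$, where $\Theta=\int_0^d(k-E)dx$. This proves the
first limit. On the same support $\partial_E\Theta=\int_0^d(E/k-1)dx$ exceeds a
positive constant times $d$, and $\partial_E^2\Theta=O(d)$. For $s>0$,
integration by parts in $E$ bounds $|\int\hat g\,e^{-i\Theta-iEs}dE|$ by a
constant times $1/(s+d)$. This proves the second limit.

Third, {\it $\tau\to0$ uniformly on compact subsets of $|E|<1$.} The transfer
matrix of the barrier has norm $(1+|r|)/|\tau|\le2/|\tau|$. That of the plateau
has an eigenvalue $e^{\kappa(d-2\sqrt d)}$, with $\kappa=(1-E^2)^{1/2}$. Those
of the ramps, and their inverses, have norm at most $e^{\sqrt d}$, because the
Hermitian part of $A$ is $m\rho_2$. Hence $|\tau|\le2e^{-\kappa d+4\sqrt d}$.

Now fix a normalised $g$ as in the second property, and define the packet by
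\begin{equation}
v=\big[F\,(F^{-1}g)_<\big]_<\,,\qquad u=F^{-1}v .
\end{equation}
By construction $v_>=0$, so $\delta_2=0$ and the whole transmitted wave lies in
the second region. The difference $v-F(F^{-1}g)_<$ is supported in $s>0$, so
the first property gives $u_<=(F^{-1}g)_<$. The second then gives
$\|u_<\|\to1$, $Fu_<\to g$ and $v\to g_<$. Because $\Pi g=0$, equation
(\ref{dict}) shows that $\|\Pi(1-P_1)\Psi\|\to0$ and $\|(1-P_1)\Psi\|\to1$. If
$\Pi g_<\ne0$, the third property gives $\|u\|\to\infty$. After normalisation
we therefore have
\begin{equation}
\delta_1\to0,\qquad\epsilon\to0,\qquad p_2/\epsilon\to\|g_<\|^2,\qquad
R/\epsilon\to\|\Pi g_<\|^2 .
\end{equation}

It remains to choose $g$. We use the Mellin diagonalisation familiar from the
theory of the finite Hilbert transform \cite{KP}. Expand a spectrum supported
in $y=E-1>0$ in the functions $y^{-1/2+i\nu}$, with $\nu$ real. Their time
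dependence is
\begin{equation}
(2\pi)^{-1/2}\int_0^\infty y^{-1/2+i\nu}e^{-iys}dy
=(2\pi)^{-1/2}\,\Gamma(\tfrac12+i\nu)\,(is)^{-1/2-i\nu},
\end{equation}
which for $s<0$ has squared modulus $1/[(1+e^{2\pi\nu})|s|]$. By Plancherel's
theorem for the Mellin transform, truncating to $s<0$ and then projecting back
onto $E>1$ acts as multiplication by $1/(1+e^{2\pi\nu})$. This takes every
value in $(0,1)$.

Concentrate $g$ near the $\nu$ at which the value is $\lambda$. Then
$\|g_<\|^2$ is as close as we wish to $\lambda$, and the part of it at $E>1$ is
as close as we wish to $\lambda^2$. The remainder, close to
$\lambda(1-\lambda)$, lies at $E<1$. Contracting the spectrum towards $E=1$
commutes with truncation, and brings all but an arbitrarily small part of this
remainder into $|E|<1$. Finally, approximate $\hat g$ in norm by a smooth
function of compact support in $E>1$. Taking successively better choices of
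$g$, each with a large enough $d$, proves (\ref{sharp}).

The experiment of \cite{Source} therefore works in principle, and needs no
weak fields. The counting rates in our constructions still fall exponentially
with $d$, and we have shown (\ref{rate}) to be sharp only for $m_0=0$ and
$\epsilon\to0$. A violation of (\ref{ineq}) would also leave pilot-wave theories
untouched, since their guiding wave meets both fields. The simplest test
suggested by the calculation uses light at the centre of a photonic band gap,
where ordinary pulses suffice, with a gated polarisation rotator on each side
of the barrier and a spectral filter before the detector.

\end{document}
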